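\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\FOLL}{\mathsf{FOLL}}
\newcommand{\CGM}{\textsc{CGM}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Descriptive Complexity of Subgroup Membership]{On the Descriptive Complexity of\\ Subgroup Membership in Finite Groups}
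\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the problem of deciding whether an element of a finite group, given by its multiplication table, lies in the subgroup generated by a given subset. Barrington, Kadau, Lange, \& McKenzie (\textit{J.\ Comput.\ Syst.\ Sci.}, 2001) introduced the class $\FOLL$, of problems with uniform polynomial-size circuits of depth $O(\log\log n)$, in order to study this problem. Membership is known to be in $\FOLL$ for solvable groups, and the general case was left open.

Our main result is that membership is in $\FOLL$ for all finite groups. In logical terms, the subgroup generated by a set is definable with $O(1)$ variables and quantifier depth $O(\log\log n)$, and this quantifier depth is optimal. We in fact show that every element of a group of order $n$ is computed, from any generating set, by a straight-line program with $O_\varepsilon(1)$ registers and length $O_\varepsilon(\log^{3/2+\varepsilon}n)$. These results come from a nearly optimal spectral gap for a product replacement walk in which the generators are read-only and the number of registers is constant. The proof combines property~(T) for $\Aut(F_k)$ with a diagonal-and-weight argument. It does not use the Classification of Finite Simple Groups.
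\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Descriptive complexity measures a problem by the logical resources needed to state it. Two such resources, the number of variables and the quantifier depth, correspond to the size and the depth of circuits with unbounded fan-in. For finite groups, one of the first notions that one would like to express is the subgroup generated by a set. Normal closures, commutator subgroups, socles, and the extension of a map from generators to a homomorphism all reduce to it.

The corresponding decision problem is \textsc{Cayley Group Membership} (\CGM). The input is the multiplication table of a group $G$ of order $n$, a subset $X\subseteq G$, and an element $g\in G$, and the question is whether $g\in\langle X\rangle$. The problem goes back to Barrington \& McKenzie \cite{BM91}. It is an instance of undirected connectivity, so it lies in $\mathsf{L}$ \cite{Rei08}. Barrington, Kadau, Lange, \& McKenzie \cite{BKLM01} found that for some groups it has much shallower circuits than connectivity can have. They defined $\FOLL$, the class of problems with uniform polynomial-size circuits of depth $O(\log\log n)$, which does not even contain \textsc{Parity}. They showed that \CGM{} is in $\FOLL$ for Abelian groups and for solvable groups of bounded derived length, and left the general case open.

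Later progress came through straight-line programs. By the Reachability Lemma of Babai \& Szemer\'edi \cite{BSz84}, every element of $\langle X\rangle$ has a straight-line program of length $O(\log^2 n)$. Fleischer \cite{Fle18} deduced that \CGM{} has circuits of constant depth and quasipolynomial size. He also observed that programs of polylogarithmic length with a \emph{bounded number of registers} yield $\FOLL$ algorithms. The programs of Babai \& Szemer\'edi keep up to $\log n$ elements in memory, so they do not qualify. Thumm \& Wei\ss{} \cite{TW26} recently constructed programs with boundedly many registers for all solvable groups, which put that case in $\FOLL$ and confirmed a conjecture from \cite{BKLM01}. To our knowledge, both the bound on registers and the $\FOLL$ bound have remained open for general groups. For simple groups they would follow from Babai's conjecture that all connected Cayley graphs of non-Abelian simple groups have polylogarithmic diameter \cite{BSe92}.

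\medskip\noindent\textbf{Main Results.} We settle both questions.

\begin{thm}\label{thm:main}
\textsc{Cayley Group Membership} is in $\FOLL$. Moreover, on groups of order $n$, the relation $g\in\langle X\rangle$ is defined by a first-order formula with $O(1)$ variables and quantifier depth $O(\log\log n)$.
\end{thm}

The quantifier depth cannot be improved, however many variables are allowed (Proposition~\ref{prop:lower}). Theorem~\ref{thm:main} rests on the following version of the Reachability Lemma. The \emph{width} of a program is its number of registers.

\begin{thm}\label{thm:slp}
For every $\varepsilon>0$ there are constants $w$ and $C$ with the following property. Let $G=\langle X\rangle$ be a group of order $n\ge2$, and let $r=\min\{|X|,\log n\}$. Then every element of $G$ is computed by a straight-line program over $X$ of width $w$ and length at most $Cr^{1/2+\varepsilon}\log n\le C\log^{3/2+\varepsilon}n$.
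\end{thm}

We find these programs as short paths in a graph on $G^k$. The \emph{register walk} on $G^k$ repeatedly multiplies one register by another, or multiplies the first register by a generator; see Definition~\ref{def:walk}.

\begin{thm}\label{thm:gap}
For every $\varepsilon>0$ there are constants $k$ and $c>0$ such that, for every nontrivial finite group $G$ and every generating set $X$, the register walk on $G^k$ has spectral gap at least $c|X|^{-1-\varepsilon}$.
\end{thm}

The essential point is that $k$ does not depend on $|X|$. The exponent is optimal up to $\varepsilon$ (Remark~\ref{rem:sharp}).

The obstacle in all three theorems is that a group may need many generators, while only a few elements can be held at a time. Grochow \& Levet \cite{GL25} met the same obstacle in a pebble game on groups whose socle is a product $S_1\times\dots\times S_m$ of non-Abelian simple groups. Their solution has two parts. A \emph{diagonal} element $x_1\cdots x_m$ touches every factor at the cost of one pebble. The \emph{weight} of an element, its number of nontrivial coordinates, then turns control of the diagonal into control of the coordinates.

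Our argument loosely resembles this device, with representations of a direct product in place of its elements. For a subgroup $A\le G$, the group $A^k$ acts on functions on $G^k$, and the weight of an irreducible constituent is its number of nontrivial tensor factors. After a change of basis of the registers, acting on one register is the same as acting diagonally on several. Since the diagonal detects every constituent of weight one, a function that is insensitive to such changes of basis must spread its weight over many registers (Lemma~\ref{lem:weight}). This lets us pass from a bounded number of subgroups to the subgroup they generate, losing a constant factor and \emph{no registers} (Proposition~\ref{prop:gap}). We then merge the generators along a balanced tree.

The one deep result we use is the theorem of Kaluba, Kielak, \& Nowak \cite{KKN21} that $\Aut(F_k)$ has property~(T), with Kazhdan constant of order $k^{-1/2}$. Its proof is computer-assisted. We need neither Babai's conjecture nor any structure theory of finite groups.

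\medskip\noindent\textbf{Further Related Work.} The product replacement algorithm is due to Celler, Leedham-Green, Murray, Niemeyer, \& O'Brien \cite{CLMNO95}. Lubotzky \& Pak \cite{LP01} showed that property~(T) for $\Aut(F_k)$ makes its state graphs expanders. Property~(T) was later proved for $k=5$ by Kaluba, Nowak, \& Ozawa \cite{KNO19}, and for $k\ge6$ in \cite{KKN21}. Together, these results readily give Theorem~\ref{thm:slp} when $|X|$ is bounded. They do not cover larger $X$, because product replacement stores every generator in a register of its own and overwrites it. The samplers of Babai \cite{Bab91} and Dixon \cite{Dix08} likewise store a growing list of elements.

Two further ideas in our proof have well-known antecedents. Burger \cite{Bur91}, Shalom \cite{Sha99}, and Kassabov \cite{Kas07} proved relative property~(T) for pairs such as $(\mathrm{SL}_2(\mathbb Z)\ltimes\mathbb Z^2,\mathbb Z^2)$ by using changes of basis to move spectral measure between coordinates. Our Weight Lemma plays this role when the subgroup is neither Abelian nor normalized by the changes of basis. Proving a gap through an inequality $E^2\ge cE$, and discarding products of commuting positive operators along the way, follows Ozawa \cite{Oza16} and \cite{KKN21}.

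Shallow circuits and pebble games have also been applied to \textsc{Group Isomorphism}. Brachter \& Schweitzer \cite{BSc20} adapted the Weisfeiler--Leman algorithm to groups, and Grochow \& Levet \cite{GL26} used it to obtain parallel isomorphism tests. Grochow, Johnson, \& Levet \cite{GJL25} gave an $\mathsf{AC}^3$ test for groups without Abelian normal subgroups. Grochow, Karde\c{s}, \& Levet \cite{GKL26} studied the general problem in the polylogarithmic-time hierarchy. We give two applications in this direction in Section~\ref{sec:apps}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and Programs}
Apart from the free group $F_k$ and its automorphism groups, all groups are finite. Logarithms are to base $2$. Every generating set of $G$ contains a generating set of size at most $\log|G|$, since adjoining a new element to a subgroup at least doubles its order.

A \emph{straight-line program} over $X\subseteq G$ of \emph{width} $w$ is a sequence of instructions on $w$ registers. Each instruction has one of the forms
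\[
u\leftarrow 1,\qquad u\leftarrow x\quad(x\in X),\qquad u\leftarrow v^{-1},\qquad u\leftarrow vv',
\]
where $u,v,v'$ are registers, not necessarily distinct. The \emph{length} is the number of instructions. The program \emph{computes} $g$ if some register holds $g$ at the end.

\subsection{Logic and Circuits}
We view a group as a structure with the ternary relation $ab=c$, and a subset $X$ as a unary predicate. Variables may be requantified. The class $\FOLL$ consists of the problems decided by uniform families of polynomial-size, unbounded fan-in circuits of depth $O(\log\log n)$. In particular, it contains every problem decided by $O(\log\log n)$ iterations of a fixed first-order operator on relations of fixed arity \cite{BKLM01}. One may run polynomially many such computations in parallel, and compose a constant number of them.

\subsection{The Register Walk}
Fix a group $G$ and an integer $k\ge6$. We regard $(y_1,\dots,y_k)\in G^k$ as the contents of $k$ registers. A \emph{Nielsen move} on registers $i\ne j$ replaces $y_i$ by one of $y_iy_j^{\pm1}$ or $y_j^{\pm1}y_i$. Let $\cS$ be the list of these $4k(k-1)$ permutations of $G^k$. It is closed under inverses. Let $\cN$ be the group that it generates. For $g\in G$, let $R_i(g)$ be the permutation that replaces $y_i$ by $y_ig$.

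\begin{defi}\label{def:walk}
Let $\emptyset\ne X\subseteq G$. A \emph{move over $X$} is a Nielsen move or a permutation $R_1(x^{\pm1})$ with $x\in X$. One step of the \emph{register walk} does nothing with probability $1/2$, applies a uniformly random member of $\cS$ with probability $1/4$, and with probability $1/4$ applies $R_1(x^{\pm1})$ for a uniformly random $x\in X$ and a uniformly random sign.
\end{defi}

The transition matrix $M$ of the walk is symmetric and positive semidefinite. Its \emph{spectral gap} is the least eigenvalue of $I-M$ on the orthogonal complement of the constant functions.

Let $\cH$ be the space of real functions on $G^k$, with the standard inner product. A permutation $\sigma$ of $G^k$ acts orthogonally on $\cH$ by $(\sigma f)(y)=f(\sigma^{-1}y)$. Let $\cH_0$ be the subspace of $\cN$-invariant functions, and let $P$ be the orthogonal projection onto $\cH_0$. Thus $P\sigma=\sigma P=P$ for all $\sigma\in\cN$.

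Recall that $\SAut(F_k)$ is the group of automorphisms of $F_k$ that have determinant $1$ on the abelianization. It is generated by the \emph{transvections}, which multiply one basis element on the left or right by another basis element or its inverse. It acts on $\Hom(F_k,G)=G^k$, with the transvections acting as the Nielsen moves. Hence $\cN$ is a quotient of $\SAut(F_k)$, and $\cN$ contains all even permutations of the registers.

\begin{thm}[Kaluba, Kielak, \& Nowak \cite{KKN21}]\label{thm:KKN}
There is an absolute constant $K\ge1$ such that, for all $k\ge6$, the Kazhdan constant of $\SAut(F_k)$ with respect to the transvections is at least $(Kk)^{-1/2}$. That is, in a unitary representation with no nonzero invariant vector, every vector $v$ satisfies $\|v\|^2\le Kk\max_\nu\|\nu v-v\|^2$, where $\nu$ ranges over the transvections.
\end{thm}

We apply this to the complexification of $\cH_0^\perp$ and the vector $v=u-Pu$. As $\nu v-v=\nu u-u$, we obtain
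\begin{equation}\label{eq:T}
\|u-Pu\|^2\le Kk\,\max_{\nu\in\cS}\|\nu u-u\|^2\qquad\text{for all }u\in\cH .
\end{equation}

\section{Weight and the Spectral Gap of the Register Walk}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. By \eqref{eq:T}, the main task is to understand the functions in $\cH_0$. We show that if such a function is almost invariant under each generator, then it is almost invariant under the whole group.

\subsection{Preliminaries}
For $d=\sum_g d(g)\,g$ in the real group algebra of $G$, write $d_i=\sum_g d(g)R_i(g)$. This is the operator on $\cH$ obtained by applying $d$ to register $i$.

\begin{defi}\label{def:test}
A \emph{test} is an element of the group algebra of one of the forms
\[
q^A=1-\frac1{|A|}\sum_{a\in A}a\quad(A\le G),\qquad\qquad q^x=\frac{2-x-x^{-1}}4\quad(x\in G).
\]
\end{defi}

The operator $q_i^A$ is the orthogonal projection onto the orthogonal complement of the $R_i(A)$-invariant functions. The operator $q_i^x$ equals $\frac14(I-R_i(x))^*(I-R_i(x))$, so
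\begin{equation}\label{eq:qx}
\ip{q_i^xf}{f}=\tfrac14\|R_i(x)f-f\|^2 .
\end{equation}
In both cases $q_i$ is symmetric and $0\le q_i\le I$. Its kernel consists of the functions invariant under $R_i(A)$ or under $R_i(x)$, respectively.

The projections $q_1^A,\dots,q_k^A$ commute. On an irreducible constituent of $A^k$, their sum acts as the number of factors of $A^k$ that act nontrivially. This number is the \emph{weight} of the constituent. It is the counterpart of the weight of a socle element in \cite{GL25}.

\begin{obs}\label{obs:sym}
Let $d,d'$ be elements of the group algebra, and let $f\in\cH_0$.
\begin{enumerate}[label=(\alph*)]
\item The operator $d_i$ commutes with $d'_j$ for $j\ne i$, and with every Nielsen move on two registers other than $i$.
\item The vector $Pd_if$ and the numbers $\ip{d_if}{f}$ and $\|d_if\|$ do not depend on $i$. For $i\ne j$, the number $\ip{d_if}{d_jf}$ does not depend on $i$ and $j$.
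\end{enumerate}
\end{obs}

\begin{proof}
In (a), the operators involve disjoint sets of registers. For (b), an even permutation of the registers lies in $\cN$, so it fixes $f$ and is absorbed by $P$. It permutes the operators $d_i$ by conjugation, and the alternating group of degree $k$ is $2$-transitive.
\end{proof}

The next lemma says that, on $\cH_0$, a single register is as good as a diagonal.

\begin{lem}\label{lem:diag}
For all $f\in\cH_0$ and $g\in G$, we have $\ip{R_1(g)R_2(g)f}{f}=\ip{R_1(g)f}{f}$.
\end{lem}

\begin{proof}
Let $\nu$ be the Nielsen move that replaces $y_2$ by $y_2y_1$. Both $\nu R_1(g)$ and $R_1(g)R_2(g)\nu$ send $(y_1,y_2)$ to $(y_1g,\,y_2y_1g)$ and leave the other registers alone. Hence $R_1(g)R_2(g)=\nu R_1(g)\nu^{-1}$. Now use $\nu^{-1}f=f$.
\end{proof}

\subsection{Main Results}
We first show that a function in $\cH_0$ cannot fail a test on one register without failing it, to a comparable extent, on two registers at once.

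\begin{lem}[Weight Lemma]\label{lem:weight}
For every test $q$ and every $f\in\cH_0$,
\[
\ip{q_1q_2f}{f}\ \ge\ \tfrac18\ip{q_1f}{f}.
\]
\end{lem}

\begin{proof}
We treat the two kinds of test in turn.
\begin{itemize}[leftmargin=*]
\item \textbf{Case 1:} Suppose that $q=q^A$. Put $e_i=I-q_i$, and let
\[
e_\Delta=\frac1{|A|}\sum_{a\in A}R_1(a)R_2(a)
\]
be the orthogonal projection onto the functions invariant under the diagonal copy of $A$. Let $\Pi=q_1e_2+e_1q_2$. This is the orthogonal projection onto the part of $\cH$ that has weight exactly one on the first two registers.

Since $R_2(a)e_2=e_2$ for $a\in A$, we have $e_\Delta e_2=e_1e_2$. Hence $e_\Delta q_1e_2=e_\Delta e_2q_1=e_1e_2q_1=0$. In the same way, $e_\Delta e_1q_2=0$. So $e_\Delta\Pi=0$, which for orthogonal projections means that $\Pi\le I-e_\Delta$.

Let $\beta=\ip{q_1f}{f}=\ip{q_2f}{f}$. Averaging Lemma~\ref{lem:diag} over $A$ gives $\ip{(I-e_\Delta)f}{f}=\beta$. As $\Pi=q_1+q_2-2q_1q_2$, we get
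\[
2\beta-2\ip{q_1q_2f}{f}=\ip{\Pi f}{f}\le\beta .
\]
Thus $\ip{q_1q_2f}{f}\ge\beta/2$.

\item \textbf{Case 2:} Suppose that $q=q^x$. We may assume that $\|f\|=1$. Put $U_i=R_i(x)$ and $v_i=f-U_if$, and let
\[
\rho=\ip{U_1f}{f}=\ip{U_2f}{f}=\ip{U_1U_2f}{f},\qquad \rho'=\ip{U_1f}{U_2f}.
\]
The three expressions for $\rho$ agree by Observation~\ref{obs:sym} and Lemma~\ref{lem:diag}. We have $\|v_1\|^2=2-2\rho$ and $\ip{v_1}{v_2}=1-2\rho+\rho'$. Expanding $(2I-U_1-U_1^{-1})(2I-U_2-U_2^{-1})$ gives
\[
16\ip{q_1q_2f}{f}=4-6\rho+2\rho'=\|v_1\|^2+2\ip{v_1}{v_2}.
\]
By Observation~\ref{obs:sym},
\[
0\le\|v_1+\dots+v_k\|^2=k\|v_1\|^2+k(k-1)\ip{v_1}{v_2}.
\]
So $\ip{v_1}{v_2}\ge-\|v_1\|^2/(k-1)\ge-\|v_1\|^2/4$. Together with \eqref{eq:qx}, this yields $16\ip{q_1q_2f}{f}\ge\frac12\|v_1\|^2=2\ip{q_1f}{f}$. \qedhere
\end{itemize}
\end{proof}

We now play the Weight Lemma against property~(T). Consider the result of applying the total weight operator to a function in $\cH_0$. By the Weight Lemma, its squared norm grows like $k^2$. A Nielsen move affects only two of the $k$ summands, so by \eqref{eq:T} projecting back to $\cH_0$ loses only an amount of order $k$.

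\begin{prop}\label{prop:gap}
Let $t\ge1$, and suppose that $k\ge256Kt+2$. Let $q^{(1)},\dots,q^{(s)}$ be tests, with $1\le s\le t$, and let
\[
Z=\{f\in\cH_0: q_1^{(j)}f=0\text{ for all }j\in\{1,\dots,s\}\}.
\]
Then every $f\in\cH_0$ satisfies
\[
\dist(f,Z)^2\ \le\ 16\sum_{j=1}^s\ip{q_1^{(j)}f}{f}.
\]
\end{prop}

\begin{proof}
Put $d=q^{(1)}+\dots+q^{(s)}$, so that $0\le d_i\le tI$. Let $E$ be the restriction of $Pd_1$ to $\cH_0$. For $f,f'\in\cH_0$ we have $\ip{Ef}{f'}=\ip{d_1f}{f'}$. Hence $E$ is symmetric and positive semidefinite, and its kernel is $Z$. It suffices to show that every nonzero eigenvalue of $E$ is at least $1/16$.

Fix $f\in\cH_0$, and let $\beta=\ip{Ef}{f}=\ip{d_1f}{f}$. Let $W=d_1+\dots+d_k$ be the total weight operator. By Observation~\ref{obs:sym}(b),
\begin{equation}\label{eq:PW}
PWf=kEf .
\end{equation}

We first bound $\|Wf\|$ from below. Each operator $q_1^{(j)}q_2^{(j')}$ is a product of two commuting positive semidefinite operators, so it is positive semidefinite. Dropping the terms with $j\ne j'$ and applying Lemma~\ref{lem:weight} gives
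\[
\ip{d_1f}{d_2f}=\sum_{j,j'}\ip{q_1^{(j)}q_2^{(j')}f}{f}\ \ge\ \sum_j\ip{q_1^{(j)}q_2^{(j)}f}{f}\ \ge\ \beta/8 .
\]
Therefore
\begin{equation}\label{eq:Wlow}
\|Wf\|^2=k\|d_1f\|^2+k(k-1)\ip{d_1f}{d_2f}\ \ge\ \frac{k(k-1)}8\,\beta .
\end{equation}

Next we bound the distance from $Wf$ to $\cH_0$. Let $\nu$ be a Nielsen move on registers $i$ and $j$. For $l\notin\{i,j\}$ we have $\nu d_lf=d_l\nu f=d_lf$. So $(\nu-I)Wf=(\nu-I)(d_i+d_j)f$, and this vector has norm at most $4\|d_1f\|$. Also $\|d_1f\|^2\le t\beta$, because $d_1^2\le td_1$. Thus \eqref{eq:T} gives
\begin{equation}\label{eq:Wup}
\|Wf-PWf\|^2\ \le\ 16Kkt\,\beta .
\end{equation}

Combining \eqref{eq:PW}, \eqref{eq:Wlow}, and \eqref{eq:Wup}, we obtain
\[
k^2\|Ef\|^2=\|Wf\|^2-\|Wf-PWf\|^2\ \ge\ k\Bigl(\frac{k-1}8-16Kt\Bigr)\beta\ \ge\ \frac{k^2}{16}\,\beta ,
\]
where the last step is the hypothesis on $k$. So $\|Ef\|^2\ge\frac1{16}\ip{Ef}{f}$ for all $f\in\cH_0$. If $f$ is an eigenvector with eigenvalue $\lambda>0$, this says that $\lambda\ge1/16$.
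\end{proof}

Proposition~\ref{prop:gap} handles only boundedly many tests at a time. However, one test can stand for an entire subgroup, no matter how many generators that subgroup needs. This is what allows us to iterate. For $Y\subseteq G$ and $f\in\cH_0$, define
\[
\cH_Y=\{f'\in\cH_0: R_1(y)f'=f'\text{ for all }y\in Y\},\qquad \delta_Y(f)=\dist(f,\cH_Y)^2 .
\]
Note that $\cH_Y=\cH_{\langle Y\rangle}$.

\begin{lem}\label{lem:merge}
Let $t\ge2$ be an integer, and suppose that $k\ge256Kt+2$. If $h\ge0$ is an integer and $1\le|Y|\le t^h$, then every $f\in\cH_0$ satisfies
\[
\delta_Y(f)\ \le\ 16^{h+1}\sum_{x\in Y}\ip{q_1^xf}{f}.
\]
\end{lem}

\begin{proof}
By induction on $h$. If $h=0$, then $Y=\{x\}$, and the claim is Proposition~\ref{prop:gap} for the single test $q^x$.

Suppose that $h>0$. Partition $Y$ into $s\le t$ nonempty sets $Y_1,\dots,Y_s$, each of size at most $t^{h-1}$, and put $A_j=\langle Y_j\rangle$. The operator $q_1^{A_j}$ is an orthogonal projection that vanishes on $\cH_{Y_j}$. So for every $f'\in\cH_{Y_j}$,
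\[
\ip{q_1^{A_j}f}{f}=\|q_1^{A_j}(f-f')\|^2\le\|f-f'\|^2 .
\]
That is, $\ip{q_1^{A_j}f}{f}\le\delta_{Y_j}(f)$. For the tests $q^{A_1},\dots,q^{A_s}$, the space $Z$ of Proposition~\ref{prop:gap} is $\bigcap_j\cH_{Y_j}=\cH_Y$. Hence
\[
\delta_Y(f)\le16\sum_{j=1}^s\delta_{Y_j}(f),
\]
and the inductive hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $t=\lceil16^{1/\varepsilon}\rceil$ and $k=\lceil256Kt\rceil+2$. Put $r=|X|$ and $h=\lceil\log_tr\rceil$. Then $16^{h+1}\le256\,r^{\log_t16}\le256\,r^{\varepsilon}$.

A function in $\cH_X$ is invariant under $R_1(G)$. It is also invariant under even permutations of the registers, and hence under every $R_i(G)$. So $\cH_X$ is the space of constant functions.

Let $u\in\cH$ be orthogonal to the constants, and set
\[
a=\frac1{|\cS|}\sum_{\nu\in\cS}\|\nu u-u\|^2,\qquad b=\frac1r\sum_{x\in X}\|R_1(x)u-u\|^2 .
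\]
By Definition~\ref{def:walk}, $\ip{(I-M)u}{u}=(a+b)/8$. Let $f=Pu$ and $\eta=\|u-f\|^2$. By \eqref{eq:T}, $\eta\le Kk|\cS|a\le4Kk^3a$. By \eqref{eq:qx} and the triangle inequality,
\[
\ip{q_1^xf}{f}\le\tfrac14\bigl(\|R_1(x)u-u\|+2\sqrt\eta\bigr)^2\le\tfrac12\|R_1(x)u-u\|^2+2\eta .
\]
The function $f$ is also orthogonal to the constants, so $\|f\|^2=\delta_X(f)$. Lemma~\ref{lem:merge} now gives
\[
\|u\|^2=\eta+\delta_X(f)\ \le\ \eta+256\,r^{1+\varepsilon}\bigl(\tfrac b2+2\eta\bigr)\ \le\ 2052\,Kk^3\,r^{1+\varepsilon}(a+b).
\]
Thus the spectral gap is at least $cr^{-1-\varepsilon}$, with $c=(8\cdot2052\,Kk^3)^{-1}$.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $X$ be a basis of $G=(\mathbb Z/2)^r$, and let $A$ be the subgroup generated by all but one of its members. The indicator function $u$ of $A^k$ satisfies $\ip{(I-M)u}{u}=\|u\|^2/(4r)$. Its component orthogonal to the constants has squared norm at least $\|u\|^2/2$. So the spectral gap is at most $1/(2r)$, for every $k$.
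\end{rem}

\begin{rem}
By Theorem~\ref{thm:gap}, after $O_\varepsilon(|X|^{1+\varepsilon}\log(|G|/\alpha))$ steps the register walk is within $\alpha$ of uniform in total variation. So nearly uniform elements of a black-box group can be sampled in polynomial time with read-only access to the generators, while storing only a constant number of group elements.
\end{rem}

\section{Descriptive Complexity of Subgroup Membership}\label{sec:membership}

\subsection{Straight-Line Programs}
We pass from the spectral gap to the diameter using Chebyshev polynomials, as in Chung, Faber, \& Manteuffel \cite{CFM94}. We include the short argument.

\begin{prop}\label{prop:diam}
Let $\varepsilon>0$, and let $k$ be as in Theorem~\ref{thm:gap}. Let $G=\langle X\rangle$ have order $n\ge2$, and let $r=\min\{|X|,\log n\}$. Then any two members of $G^k$ are joined by a sequence of $O_\varepsilon(r^{(1+\varepsilon)/2}\log n)$ moves over $X$.
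\end{prop}

\begin{proof}
After passing to a generating subset, we may assume that $|X|\le r$. Let $\gamma=cr^{-1-\varepsilon}$, with $c<1$ as in Theorem~\ref{thm:gap}. On the orthogonal complement of the constants, the eigenvalues of $M$ lie in $[0,1-\gamma]$. Let $T_\ell$ be the Chebyshev polynomial of degree $\ell$, and put
\[
p(z)=\frac{T_\ell\bigl(z/(1-\gamma)\bigr)}{T_\ell\bigl(1/(1-\gamma)\bigr)} .
\]
Recall that $|T_\ell|\le1$ on $[-1,1]$, and that $T_\ell(z)\ge\frac12\bigl(z+\sqrt{z^2-1}\bigr)^\ell$ for $z\ge1$. Hence $p(1)=1$, and $|p|\le2(1+\sqrt{2\gamma})^{-\ell}$ on $[0,1-\gamma]$. For some $\ell=O(\gamma^{-1/2}k\log n)$, this bound is less than $n^{-k}$.

The matrix of the projection onto the constants has every entry equal to $n^{-k}$, and $p(M)$ differs from it by a matrix of operator norm less than $n^{-k}$. So every entry of $p(M)$ is positive. As $p$ has degree $\ell$, the $(y,y')$ entry of $p(M)$ can be nonzero only if $y$ and $y'$ are joined by at most $\ell$ moves.
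\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slp}]
Given $g\in G$, take the sequence of moves from $(1,\dots,1)$ to $(g,1,\dots,1)$ provided by Proposition~\ref{prop:diam}. With one scratch register, each move is carried out by at most three instructions. So we may take $w=k+1$.
\end{proof}

\begin{rem}
Programs over semigroups, as in \cite{Fle18,TW26}, have no instructions for the identity or for inverses. We can compute $1=x^n$ and $g^{-1}=g^{2n-1}$ by repeated squaring, using two more registers and $O(\log n)$ instructions each time. So in that model, too, all finite groups have programs of bounded width and polylogarithmic length.
\end{rem}

\subsection{Formulas and Circuits}
From now on we fix $\varepsilon=1$, so that $k$ is an absolute constant and Proposition~\ref{prop:diam} gives sequences of $O(\log^2n)$ moves. The step from short programs of bounded width to $\FOLL$ is the usual doubling argument; compare \cite{BKLM01,Fle18}.

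\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta_0(\bar y,\bar z)$ state that the $k$-tuple $\bar z$ equals $\bar y$, or is obtained from $\bar y$ by one move over $X$. This is a fixed first-order formula in the multiplication and the predicate $X$. Define
\[
\theta_{j+1}(\bar y,\bar z)\ :=\ \exists\bar w\,\bigl(\theta_j(\bar y,\bar w)\wedge\theta_j(\bar w,\bar z)\bigr).
\]
Then $\theta_j(\bar y,\bar z)$ holds exactly when $\bar z$ is reachable from $\bar y$ in at most $2^j$ moves. By reusing three $k$-tuples of variables, we can write $\theta_j$ with $3k+O(1)$ variables and quantifier depth $kj+O(1)$.

Every tuple reachable from $(1,\dots,1)$ has all its entries in $\langle X\rangle$. Conversely, let $g\in\langle X\rangle$. If $g\neq1$, then Proposition~\ref{prop:diam}, applied to the group $\langle X\rangle$, shows that $(g,1,\dots,1)$ is reachable in $O(\log^2n)$ moves. So for some $J=2\log\log n+O(1)$ that depends only on $n$,
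\[
g\in\langle X\rangle\iff\theta_J\bigl((1,\dots,1),(g,1,\dots,1)\bigr).
\]
The identity is definable, so this proves the second assertion. The relation defined by $\theta_J$ has arity $2k$, and is obtained by $J$ iterations of a fixed first-order operator. Hence \CGM{} is in $\FOLL$.
\end{proof}

The quantifier depth in Theorem~\ref{thm:main} is optimal up to a constant factor. This follows from a standard Ehrenfeucht--Fra\"iss\'e argument for addition, in the style of Ferrante \& Rackoff \cite{FR75}.

\begin{prop}\label{prop:lower}
For infinitely many $n$, every first-order formula in the language of groups that defines $g\in\langle x\rangle$ on all groups of order $n$ has quantifier depth at least $(1-o(1))\log\log n$.
\end{prop}

\begin{proof}
Fix $d\ge1$. Let $B_0=3$ and $B_{j+1}=2B_j^2$, so that $B_j=6^{2^j}/2$. Choose a prime $p$ between $(2B_d+1)^{d+2}$ and twice that number. Let $G=\mathbb F_p^2$, written additively, with basis $e_1,e_2$. Then $\log\log|G|=d+O(\log d)$.

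Call tuples $\bar a,\bar b$ of the same length \emph{$j$-equivalent} if they satisfy the same relations $\bar c\cdot\bar a=0$, where $\bar c$ ranges over integer vectors with $\|\bar c\|_1\le B_j$. A pair of $0$-equivalent tuples is a partial isomorphism. The tuples $(e_1,(B_d+1)e_1)$ and $(e_1,e_2)$ are $d$-equivalent, as neither satisfies a nontrivial relation of this size. The first is a positive instance, and the second is a negative one.

It remains to show that if $j<d$, and $\bar a,\bar b$ are $(j+1)$-equivalent and have length at most $d+1$, then every $a'\in G$ has a reply $b'$ that makes $(\bar a,a')$ and $(\bar b,b')$ $j$-equivalent.
\begin{itemize}[leftmargin=*]
\item \textbf{Case 1:} Suppose that $c_0a'+\bar c\cdot\bar a=0$ for some $(c_0,\bar c)$ of norm at most $B_j$ with $c_0\ne0$. Define $b'$ by $c_0b'+\bar c\cdot\bar b=0$. Any relation $c_0'a'+\bar c'\cdot\bar a=0$ of norm at most $B_j$ is equivalent to $(c_0\bar c'-c_0'\bar c)\cdot\bar a=0$, and likewise for $(\bar b,b')$. The latter relation has norm at most $B_{j+1}$, so it holds on both sides or on neither.
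\item \textbf{Case 2:} Suppose that there is no such relation. Choose $b'$ so that it satisfies no such relation with $\bar b$. This excludes at most $(2B_j+1)^{d+2}<|G|$ elements.
\end{itemize}
So Duplicator wins the $d$-round game, and no formula of quantifier depth $d$ separates the two instances.
\end{proof}

\subsection{Applications to Isomorphism}\label{sec:apps}
Two of the pebble games of Brachter \& Schweitzer \cite{BSc20} differ only in their winning condition. In Version~I, Spoiler must exhibit a failure of partial isomorphism. In Version~II, it suffices that the pebbled map fails to extend to an isomorphism of the generated subgroups. Version~I was known to simulate Version~II with $O(\log n)$ additional rounds \cite{GL26}. The next corollary reduces this to $O(\log\log n)$ additional rounds, with $O(1)$ additional pebbles, however many pebbles are already placed.

\begin{cor}\label{cor:marked}
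Let $G,H$ be groups of order at most $n$, and let $\bar g\in G^d$ and $\bar h\in H^d$. Suppose that $g_i\mapsto h_i$ does not extend to an isomorphism $\langle\bar g\rangle\to\langle\bar h\rangle$. Then $(G,\bar g)$ and $(H,\bar h)$ are distinguished by a first-order formula of quantifier depth $O(\log\log n)$ that uses $O(1)$ variables besides its $d$ free ones. The implied constants do not depend on $d$.
\end{cor}

\begin{proof}
Let $L\le G\times H$ be generated by the pairs $(g_i,h_i)$. As $L$ is not the graph of an isomorphism, it contains an element $z$ with exactly one trivial coordinate. By Proposition~\ref{prop:diam}, some sequence of $O(\log^2n)$ moves over these pairs takes $(1,\dots,1)$ to $(z,1,\dots,1)$ in $L^k$. Read the $i$-th pair as the $i$-th free variable. Consider the statement that this particular sequence of moves, started at $(1,\dots,1)$, leaves the identity in the first register. It holds in exactly one of $(G,\bar g)$ and $(H,\bar h)$. Bisecting the sequence, as in the proof of Theorem~\ref{thm:main}, expresses it within the stated bounds.
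\end{proof}

Finally, we combine Theorem~\ref{thm:main} with the diagonal elements of \cite{GL25}. The class below was shown to have a polynomial-time isomorphism test in \cite{BCGQ11}, which was parallelized in \cite{GL26}. This is the only place where we use the Classification, through the fact that finite simple groups are $2$-generated.

\begin{cor}\label{cor:ff}
Fix $c>0$. Isomorphism is in $\FOLL$ for groups of order $n$ that have no nontrivial Abelian normal subgroup, and whose socle has at most $c\log n/\log\log n$ simple factors.
\end{cor}

\begin{proof}
Let $G,H$ be two such groups. By Theorem~\ref{thm:main}, we can compute the normal closures of all elements in parallel. The minimal nontrivial ones are the minimal normal subgroups, and these generate the socle. Repeating this inside the socles gives their simple factors. We reject if the numbers of factors differ. Otherwise, we number the factors $S_1,\dots,S_m$ of $\Soc(G)$ and $T_1,\dots,T_m$ of $\Soc(H)$ in the order of their least non-identity elements. As $m\le\log n$, this takes $O(\log\log n)$ doubling steps.

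We try in parallel all $x,y\in\Soc(G)$, all $x',y'\in\Soc(H)$, and all permutations $\sigma$ of $\{1,\dots,m\}$. There are polynomially many choices, as $\sigma$ is described by $O(\log n)$ bits. The component $x_i$ of $x$ is the unique element of $S_i$ for which $x_i^{-1}x$ centralizes $S_i$, and similarly for $y,x',y'$. We compute the subgroup of $G\times H$ generated by all the pairs $(x_i,x'_{\sigma(i)})$ and $(y_i,y'_{\sigma(i)})$. We accept if it is the graph of an isomorphism $\varphi\colon\Soc(G)\to\Soc(H)$, and for every $g\in G$ there is an $h\in H$ such that $\varphi(gsg^{-1})=h\varphi(s)h^{-1}$ for all $s\in\Soc(G)$.

Both socles have trivial centralizer. So if we accept, then $g\mapsto h$ is a well-defined injective homomorphism, and $G\cong H$. Conversely, suppose that $\psi\colon G\to H$ is an isomorphism. Choose $x,y$ with $S_i=\langle x_i,y_i\rangle$ for all $i$. Put $x'=\psi(x)$ and $y'=\psi(y)$, and define $\sigma$ by $\psi(S_i)=T_{\sigma(i)}$. This choice is accepted.
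\end{proof}

\section{Conclusion}

We showed that a constant number of registers suffices to reach every element of a finite group in polylogarithmically many steps, from any generating set. As a consequence, \textsc{Cayley Group Membership} is in $\FOLL$, and subgroup generation is definable with boundedly many variables at the optimal quantifier depth. Several questions remain.

The length in Theorem~\ref{thm:slp} is optimal when $|X|$ is bounded, since cyclic groups already require $\Omega(\log n)$ instructions.

\begin{question}
Do all groups of order $n$ have straight-line programs of bounded width and length $O(\log n)$, over every generating set?
\end{question}

The constant $k$ given by our proof is large, and it grows as $\varepsilon$ decreases.

\begin{question}
Is there a fixed $k$ for which the register walk always has spectral gap $\Omega(1/|X|)$? What is the least width that suffices for programs of polylogarithmic length?
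\end{question}

Proposition~\ref{prop:lower} concerns formulas without built-in order or arithmetic, so it is not a circuit lower bound.

\begin{question}
Does \textsc{Cayley Group Membership} require depth $\Omega(\log\log n)$ for circuits of polynomial size? Can it at least be shown to lie outside $\mathsf{AC}^0$?
\end{question}

\end{document}
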